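\documentclass[a4paper,10pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\fA}{\mathfrak A}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\pp}{\mathrm{pp}}
\newcommand{\scc}{\mathrm{sc}}
\newcommand{\bS}{\mathbf\Sigma^0}
\newcommand{\bP}{\mathbf\Pi^0}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Computing Spectral Types:\\ Three Limits at the Coulomb Threshold and Four in General}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Colbrook showed that the singular continuous spectrum of a self-adjoint matrix with known column decay can be computed in three successive limits. He proved this optimal when the bandwidth grows at least like $\sqrt{2n}$, and left open whether the growth is needed. We show that it is not. Three limits are already necessary for discrete Schr\"odinger operators with $|v(n)|\le h(n)/(1+n)$, however slowly $h$ increases to infinity. This is sharp, since for bounded $h$ there is no singular continuous spectrum. The construction also confirms a conjecture of Liu on the sharpness of Coulomb decay. The same lower bound holds for smooth radial potentials on $\mathbb R^d$ with this decay, even if the algorithm is given a program for the potential, which strengthens a recent theorem of Colbrook and Coote. We then drop the assumption of column decay and prove that this costs exactly one more limit for spectral measures, for their decompositions, and for each spectral type. In particular, the singular continuous spectrum of a general self-adjoint matrix has Solvability Complexity Index four.
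\end{abstract}

\tableofcontents

\section{Introduction}

The spectral measures of a self-adjoint operator $T$ have absolutely continuous, singular continuous and pure point parts. Their supports are the closed sets $\sigma_\ac(T)$, $\sigma_\scc(T)$ and $\sigma_\pp(T)$, which in quantum mechanics are associated with scattering, anomalous transport and bound states. No single convergent sequence of finite computations recovers these sets in general, and one is led to ask how many successive limits are needed.

Colbrook \cite{Col} studied this question for matrices on $l^2(\N)$ whose columns decay at a known rate:
\begin{equation}\label{decay}
\|(1-P_{f(n)})TP_n\|=O(\alpha_n).
\end{equation}
Here $P_n$ projects onto the first $n$ basis vectors, $f(n)>n$ and $\alpha_n\to0$. He proved that two limits are necessary and sufficient for $\sigma_\ac$ and $\sigma_\pp$, and that three suffice for $\sigma_\scc$ \cite[Theorem 5.1]{Col}. He showed three to be necessary under the condition
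\begin{equation}\label{growth}
f(n)-n\ge\sqrt{2n}+\tfrac12,
\end{equation}
and left open whether it can be removed. Condition (\ref{growth}) excludes every class of fixed bandwidth, and with it the one-dimensional discrete Schr\"odinger operators. Colbrook and Coote \cite{CC} have since proved a three-limit lower bound for Schr\"odinger operators on $L^2(\R)$, in a class of smooth potentials with no bound on their size at infinity.

In this paper we remove (\ref{growth}), and we find the exact rate of decay of the potential at which the third limit appears. We also give the sharp classification when (\ref{decay}) is not assumed.

\subsection{The Solvability Complexity Index}

We use the framework of \cite{Han,BCHNS}, as set out in \cite[Appendix A]{Col}. A computational problem $\{\Xi,\Omega,\Lambda\}$ consists of a map $\Xi$ from a set $\Omega$ to a metric space $\mathcal M$, together with a set $\Lambda$ of scalar functions on $\Omega$, called evaluations. A \emph{general algorithm} $\Gamma:\Omega\to\mathcal M$ reads finitely many evaluations of each input, and behaves identically on every input for which these have the same values. An \emph{arithmetic algorithm} is, in addition, recursive and uses finitely many arithmetic operations and comparisons. For $k\ge1$, a problem lies in $\Delta_{k+1}^G$ (respectively $\Delta^A_{k+1}$) if there is a \emph{tower} of general (respectively arithmetic) algorithms with
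$$
\Xi(T)=\lim_{n_k\to\infty}\cdots\lim_{n_1\to\infty}\Gamma_{n_k,\dots,n_1}(T),\qquad T\in\Omega .
$$
The least such $k$ is the Solvability Complexity Index (SCI). For $k\geq2$, we say that a problem \emph{needs exactly $k$ limits} if it lies in $\Delta^A_{k+1}$ but not in $\Delta_k^G$.

\subsection{Summary of the main results}

\subsubsection{Schr\"odinger operators}

Let $h:[0,\infty)\to(0,\infty)$ be non-decreasing, and let $\mathbb X$ be $\N$, $\Z$ or $\R^d$ with $d\ge1$. Let $\Omega^h_{\mathbb X}$ be the class of operators $-\Delta+v$ on $\mathbb X$ with $v$ real, bounded and
\begin{equation}\label{env}
|v(x)|\le\frac{h(|x|)}{1+|x|}.
\end{equation}
On a lattice, the evaluations are the values of $v$. On $\R^d$ we require $v$ to be smooth and radial. The evaluations are then the values of $v$ and its derivatives at rational points, and their maximum moduli on the balls $|x|\le j$, $j\in\N$.

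\begin{theorem}[Three limits at the Coulomb threshold]\label{main1}
If $h$ is unbounded, then computing $\sigma_\scc$ on $\Omega^h_{\mathbb X}$ needs exactly three limits. If $h$ is also computable, the lower bound holds even for Turing machines that receive a program computing the evaluations of the potential.
\end{theorem}

The hypothesis on $h$ cannot be weakened. If $h$ is bounded, then $\sigma_\scc$ is empty throughout $\Omega^h_\N$ by a theorem of Liu \cite{Liu}, and throughout $\Omega^h_\R$ by a theorem of Kiselev \cite{Kis}. On these two spaces the SCI is therefore $0$ for bounded $h$ and $3$ for unbounded $h$. Liu conjectured in \cite{Liu} that $O(1/n)$ is the sharp condition for the absence of singular continuous spectrum in the discrete case. Theorem \ref{encode} below confirms this; we know of no earlier proof.

\subsubsection{Operators on $l^2(\N)$}

Let $\Omega_{\mathrm{SA}}$ be the class of self-adjoint operators on $l^2(\N)$ for which the finitely supported vectors form a core. Let $\Omega_{f,\alpha}$ be the subclass satisfying (\ref{decay}). The set $\Lambda_1$ consists of the entries $\langle Te_j,e_i\rangle$, and $\Lambda_2$ also contains the numbers $\langle Te_j,Te_i\rangle$.

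\begin{corollary}[No growth condition]\label{main2}
For every $f$ and $\alpha$, and for $i=1,2$,
$$
\Delta_3^G\not\ni\{\sigma_\scc,\Omega_{f,\alpha},\Lambda_i\}\in\Delta_4^A .
$$
The same holds for the Schr\"odinger operators on $l^2(\Z^d)$ with $\|v\|_\infty\le\epsilon$, for every $d\ge1$ and $\epsilon>0$.
\end{corollary}

In the next theorem, the problems about measures have two further inputs: a unit vector $x$, given by its coordinates, and an open set $U\subset\R$, given by the endpoints of its components. We write $E_U^T$ for the spectral projection and $\mu^T_{x,\cI}$ for the part of type $\cI\in\{\ac,\scc,\pp\}$ of the spectral measure $\mu_x^T$ of $x$.

\begin{theorem}[No column decay]\label{main3}
On $\Omega_{\mathrm{SA}}$ with the evaluations $\Lambda_1$:
\begin{itemize}
\item[(i)] $E_U^Tx$ needs exactly two limits;
\item[(ii)] $\mu^T_{x,\cI}(U)$ needs exactly three limits, for each $\cI$;
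\item[(iii)] $\sigma_\ac(T)$ and $\sigma_\pp(T)$ each need exactly three limits;
\item[(iv)] $\sigma_\scc(T)$ needs exactly four limits.
\end{itemize}
All the lower bounds hold for adjacency matrices of forests of maximal degree at most three.
\end{theorem}

The resulting values of the SCI for $\Lambda_1$ are as follows. The bold entries are settled here, and the others are from \cite{Col}, where $x$ is also assumed to decay at a known rate.
\begin{center}
\begin{tabular}{c|cccc}
&$E^T_Ux$&$\mu^T_{x,\cI}(U)$&$\sigma_\ac$, $\sigma_\pp$&$\sigma_\scc$\\\hline
$\Omega_{f,\alpha}$, any $f$ and $\alpha$&1&2&2&\textbf3\\
$\Omega_{\mathrm{SA}}$&\textbf2&\textbf3&\textbf3&\textbf4
\end{tabular}
\end{center}

\subsection{Open problems}

\begin{itemize}
\item \textbf{Decay on higher-dimensional lattices:} Our potentials on $\Z^d$, $d\ge2$, are small but do not decay. We do not know whether Theorem \ref{main1} holds there.
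\item \textbf{Finitely many values:} We do not know whether $\sigma_\scc$ needs three limits for potentials $v:\N\to\{0,1\}$.
\end{itemize}

\subsection{A motivating calculation}

The following describes the mechanism behind Theorem \ref{main1}; the proof is in \S\ref{sec:split}. A resonant tail of size $O(1/n)$ can make the solution at an energy $E_0$ decay like $1/n$, so that $E_0$ is an embedded eigenvalue. At a distant site $N$, reverse the sign of this tail and keep its amplitude constant over a length of order $L\asymp N^2$. In the variable $t=(n-N)/L$, the solution at $E_0$ now grows like $e^{bt}$, where $b$ is at our disposal. The solution at a nearby energy, with rescaled offset $\xi$, is described by a complex factor $q$ which approximately solves
$$
q'=i\xi q-2ib\im q,\qquad q(0)=1+i\xi .
$$
If $2b=1+\xi^2$, then $q=(1+i\xi)e^{-\xi^2t}$. This happens for two opposite values of $\xi$, and for large $|\xi|$ the two energies each inherit almost half the mass of $E_0$. The potential used is bounded by $M/n$ with $M$ \emph{independent of $N$}, so it satisfies (\ref{env}) if we wait long enough.

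Infinitely many rounds of splitting give a Cantor measure, whereas finitely many give only eigenvalues. We run this process in infinitely many disjoint energy intervals, each controlled by one column of an infinite binary matrix.

\subsection{Functional analytic setup}\label{sec:setup}

Closed sets carry the Attouch--Wets topology, that is, locally uniform convergence of distance functions. For discrete operators the empty set is added as an isolated point, as in \cite{Col}. On $\R^d$ we follow \cite{CC}, where sets that escape to infinity converge to $\emptyset$. Our lower bounds hold with either convention.

For a bounded real sequence $v$, put
$$
(H_vu)(n)=-u(n+1)-u(n-1)+(2+v(n))u(n),\qquad n\ge1,\quad u(0)=0 .
$$
Let $\mu_v$ be the spectral measure of the cyclic vector $e_1$, and let $u_E$ solve $H_vu=Eu$ with $u_E(1)=1$. Then $\mu_v(\{E\})=\|u_E\|^{-2}$.

We use one fact from subordinacy theory \cite{GP,Gil,KP}. For a half-line Jacobi or Schr\"odinger operator that is limit point at $+\infty$, the singular part of the spectral measure is carried by the energies that have a solution subordinate at $+\infty$. Such a solution has an $l^2$ or $L^2$ norm up to $n$ that is asymptotically negligible compared with that of every independent solution.

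\subsection{Connections with previous work}

The upper bounds in Theorem \ref{main1} and Corollary \ref{main2} are those of \cite[Theorem 5.1]{Col} on lattices and \cite[Theorem 1.2]{CC} on $\R^d$. The latter gives a three-limit arithmetic tower for self-adjoint differential operators with core $C_c^\infty$, from point values and local variation bounds of the coefficients. Our contribution to these two results is the lower bound.

As in \cite{Col,CC}, we encode a question about the columns of a binary matrix, a device that comes from \cite{BCHNS}. In \cite{Col} each column controls one term of a direct sum, which is the source of (\ref{growth}). In \cite{CC} the columns control Riesz products, and the potential is recovered from the Gelfand--Levitan equation. Inverse spectral theory on the lattice produces a general Jacobi matrix, so we construct the potential directly. The case $\mathbb X=\R$ of Theorem \ref{main1} contains the singular continuous part of \cite[Theorem 1.1]{CC}.

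The idea of producing singular continuous spectrum under (\ref{env}) by repeatedly splitting embedded eigenvalues is due to Kiselev \cite{Kis}, who carried it out in the continuum. We give a splitting argument that works both on the lattice and in the continuum. We also have to exclude singular continuous spectrum when infinitely many splittings occur, but only finitely many in each interval. Eigenvalues were embedded under (\ref{env}) by Naboko \cite{Nab} and Simon \cite{Sim97}, and on the lattice by Liu \cite{Liu2}. The Pr\"ufer estimates in \S\ref{sec:prelim} are of the kind used in \cite{KLS,Kis,Liu2}, and our averaging step is a transformation of Harris--Lutz type \cite{HL}.

The lower bounds in Theorem \ref{main3} hide matrix entries far from the diagonal, as is done for the spectrum in \cite{BCHNS}. Like \cite{Col}, we use the sparse potentials of Krutikov and Remling \cite{KR}. The upper bounds rest on semicontinuity properties of measures in the spirit of \cite{Sim95}.

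\subsection{Organisation of the paper}

In \S\ref{sec:prelim} we relate towers to Borel classes and estimate solutions for resonant potentials. The splitting step is proved in \S\ref{sec:split}. Theorem \ref{main1} and Corollary \ref{main2} are proved in \S\ref{sec:sc}, and Theorem \ref{main3} in \S\ref{sec:general}.

\section{Preliminary Results}\label{sec:prelim}

\subsection{Towers and Borel classes}

Let $\fA=\{0,1\}^{\N\times\N}$ with the product topology, and let $\bS_k,\bP_k$ be its Borel classes. Thus $\bS_1$ consists of the open sets and $\bS_2$ of the $F_\sigma$ sets. We have $\bS_k\ne\bP_k$ for every $k$, and the set
$$
S_3=\{a\in\fA:\text{for some }j,\ a_{i,j}=1\text{ for infinitely many }i\}
$$
is not in $\bP_3$ \cite[22.4 and \S23.A]{Kec}. Call a family of inputs $(T_a)_{a\in\fA}$ \emph{finitely determined} if each evaluation of $T_a$ depends on only finitely many entries of $a$.

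\begin{lemma}\label{borel}
Let $(T_a)$ be a finitely determined family in $\Omega$, and suppose that $\{\Xi,\Omega,\Lambda\}\in\Delta^G_{k+1}$.
\begin{itemize}
\item[(i)] For continuous $\Phi:\mathcal M\to\R$, the function $a\mapsto\Phi(\Xi(T_a))$ is of Baire class $k$. In particular, preimages of open sets are in $\bS_{k+1}$.
\item[(ii)] Let $\Xi=\sigma_\cI$, and let $K\subset U\subset\R$ with $K$ compact and $U$ open. If $\sigma_\cI(T_a)$ meets $K$ for $a\in S$ and misses $U$ for $a\notin S$, then $S\in\bS_{k+1}\cap\bP_{k+1}$.
\end{itemize}
\end{lemma}

\begin{proof}
For a general algorithm $\Gamma$, the map $a\mapsto\Gamma(T_a)$ is locally constant. Taking $k$ pointwise limits gives (i); see \cite[\S24]{Kec}. For (ii), use
\begin{equation}\label{Phi}
\Phi(F)=\min\{1,\operatorname{dist}(K,F)\},\qquad\Phi(\emptyset)=1 .
\end{equation}
The resulting function vanishes on $S$ and is bounded below by a positive constant off $S$.
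\end{proof}

\subsection{Pr\"ufer variables}

For $E\in(0,4)$, write $E=2-2\cos k_E$ with $k_E\in(0,\pi)$, and put $s_E=\sin k_E$. We drop the subscript when the energy is clear. For a non-zero real solution $u$ at energy $E$, define
$$
\zeta(n)=e^{ik}u(n)-u(n-1)=R(n)e^{i\theta(n)},\qquad R(n)>0 .
$$
The difference equation gives
\begin{equation}\label{prufer}
u=\frac{\im\zeta}{s},\qquad \zeta(n+1)=e^{ik}\big(\zeta(n)+v(n)u(n)\big)=e^{ik}\zeta(n)\Big(1+\frac{v(n)}se^{-i\theta(n)}\sin\theta(n)\Big).
\end{equation}
If $|v(n)|\le s/2$, we can take logarithms. With the corresponding choice of $\theta(n+1)$,
\begin{equation}\label{incr}
\Big|\log\frac{R(n+1)}{R(n)}-\frac{v(n)}{2s}\sin2\theta(n)\Big|\le\frac{v(n)^2}{s^2},\qquad
|\theta(n+1)-\theta(n)-k|\le\frac{2|v(n)|}s .
\end{equation}
For $u=u_E$ we write $\zeta_E,R_E,\theta_E$. Their values at $n$ depend only on $v(1),\dots,v(n-1)$.

\begin{lemma}\label{osc}
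Let $\phi$ be real with $|\phi(n+1)-\phi(n)-\omega|\le\gamma(n)$ for $p\le n<p'$. For any complex sequence $c$ on $[p,p')$, with total variation $\operatorname{Var}c$,
$$
|e^{i\omega}-1|\,\Big|\sum_{p\le n<p'}c(n)e^{i\phi(n)}\Big|\le2\sup|c|+\operatorname{Var}c+\sum_{p\le n<p'}\gamma(n)|c(n)| .
$$
\end{lemma}

\begin{proof}
The numbers $(e^{i\omega}-1)e^{i\phi(n)}$ and $e^{i\phi(n+1)}-e^{i\phi(n)}$ differ by at most $\gamma(n)$. Now sum by parts.
\end{proof}

\subsection{Resonant potentials}

Fix $I=[1/4,3/4]$. For $E,E'\in I$,
\begin{equation}\label{nonres}
\tfrac13\le s_E\le1,\qquad|\sin(k_E+k_{E'})|\ge\tfrac12,\qquad|\sin(k_E-k_{E'})|\ge\tfrac14|E-E'| .
\end{equation}
Let $M\ge1$ and let $\cE\subset I$ be finite. An interval of integers $[N,N')$, possibly infinite, is an \emph{$M$-segment with energies $\cE$} if on it
\begin{equation}\label{segment}
v(n)=\sum_{E\in\cE}c_E(n)\,s_E\sin2\theta_E(n),\qquad\sum_{E\in\cE}|c_E(n)|\le\frac Mn,
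\end{equation}
where each amplitude $c_E$ is either constant or equal to $-4/n$. Given the amplitudes and the values of $v$ before $N$, the first formula defines $v$ recursively. Note that $|v(n)|\le M/n$.

\begin{lemma}\label{drift}
Let $[p,p')$ lie in an $M$-segment with energies $\cE$. Let $R$ belong to a non-zero real solution at an energy $F\in(0,4)$. If $F\in\cE$, assume that this solution is $u_F$; otherwise put $c_F=0$. Let $\kappa,\delta\in(0,1]$ satisfy, for all $E\in\cE$,
$$
s_F,s_E\ge\kappa,\qquad|\sin(k_F+k_E)|\ge\delta,\qquad|\sin(k_F-k_E)|\ge\delta\ \text{ unless }E=F .
$$
If $p\ge2M/\kappa$, then
$$
\Big|\log\frac{R(p')}{R(p)}-\frac14\sum_{p\le n<p'}c_F(n)\Big|\le\frac{7M^2}{\kappa^2\delta p}.
$$
\end{lemma}

\begin{proof}
The quadratic errors in (\ref{incr}) sum to at most $2M^2/(\kappa^2p)$. The linear term is
$$
\frac{v\sin2\theta}{2s_F}=\sum_{E\in\cE}\frac{c_Es_E}{4s_F}\big[\cos2(\theta_E-\theta)-\cos2(\theta_E+\theta)\big].
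$$
The first cosine with $E=F$ contributes $c_F/4$. To every other cosine we apply Lemma \ref{osc}, with $|e^{i\omega}-1|\ge2\delta$, $\gamma(n)=8M/(\kappa n)$ and $2\sup|c_E|+\operatorname{Var}c_E\le3|c_E(p)|$. Together they contribute at most $(4\kappa\delta p)^{-1}(3M+16M^2/\kappa)$.
\end{proof}

We say that $v$ \emph{holds $\cE$ from $N$} if the first formula in (\ref{segment}) is valid for all $n\ge N$ with every $c_E(n)=-4/n$.

\begin{corollary}\label{hold}
There are constants $K_m$, computable from $m\geq1$, with the following property. Let $v$ hold $\cE$ from $p$, where $|\cE|\le m$, $p\ge24m$, and distinct points of $\cE$ are at least $1/p$ apart. Then for $E\in\cE$,
\begin{equation}\label{tail}
K_m^{-1}\le\frac{nR_E(n)}{pR_E(p)}\le K_m\quad(n\ge p),\qquad\sum_{n\ge p}u_E(n)^2\le K_m\,pR_E(p)^2 .
\end{equation}
In particular, every held energy is an eigenvalue, and $R_E(n)\asymp1/n$.
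\end{corollary}

\begin{proof}
By (\ref{nonres}), Lemma \ref{drift} applies with $M=4m$, $\kappa=1/3$ and $\delta=1/(4p)$. This gives the first estimate. The second follows from $|u_E|\le3R_E$, after enlarging $K_m$.
\end{proof}

\section{Splitting an Embedded Eigenvalue}\label{sec:split}

The essential point in the next proposition is that $M$ is fixed before $N$.

\begin{proposition}[Insertion and splitting]\label{split}
Let $v$ hold a finite set $\cE\subset\operatorname{int}I$ from some point on. Let $E_0\in\operatorname{int}I$ and $\epsilon\in(0,1)$. There is an $M$, depending only on $\epsilon$ and $|\cE|$, such that for every sufficiently large $N$ there is a potential $\tilde v$, eventually holding a set $\tilde\cE\subset\operatorname{int}I$, with the following properties.
\begin{itemize}
\item[(i)] $\tilde v=v$ on $[1,N)$, and $[N,\infty)$ is the union of at most two $M$-segments of $\tilde v$ with energies in $\cE\cup\tilde\cE$.
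\item[(ii)] $\mu_{\tilde v}(\{E\})>(1-\epsilon)\mu_v(\{E\})$ for $E\in\cE\setminus\{E_0\}$.
\item[(iii)] (Insertion.) If $E_0\notin\cE$, then $\tilde\cE=\cE\cup\{E_0\}$.
\item[(iv)] (Splitting.) If $E_0\in\cE$, then $\tilde\cE=(\cE\setminus\{E_0\})\cup\{E_-,E_+\}$, where $E_-<E_0<E_+$, $E_\pm\to E_0$ as $N\to\infty$, and
$$
\mu_{\tilde v}(\{E_\pm\})>\tfrac12(1-\epsilon)\mu_v(\{E_0\}).
$$
\end{itemize}
\end{proposition}

\begin{proof}
Put $m=|\cE|+1$. Limits are taken as $N\to\infty$. The constants $C$, and those in $O(\cdot)$ and $\asymp$, may depend on $v,\cE,E_0,\epsilon$, but not on $N$ or $n$.

If $E_0\notin\cE$, let $\tilde v$ hold $\cE\cup\{E_0\}$ from $N$, and take $M=4m$. For $E\in\cE$ we have $R_E(N)=O(1/N)$. By (\ref{tail}), the sites $n\ge N$ contribute $O(1/N)$ to $\|u_E\|^2$ for both potentials. This proves (ii). From now on, let $E_0\in\cE$.

\textbf{Step 1}: Definition of $\tilde v$. Choose an integer $\xi\ge2$, and then an integer $\tau\ge1$, such that
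\begin{equation}\label{choice}
\frac{\xi^2+1}{\xi^2-1}<1+\epsilon,\qquad2K_m\tau(1+\xi^2)e^{-(\xi^2-1)\tau}<\epsilon .
\end{equation}
Put $b=(1+\xi^2)/2$ and $M=4m+8b\tau$. Write $k=k_{E_0}$, $s=s_{E_0}$ and $W=1/\mu_v(\{E_0\})$. Let $L$ be any integer with
\begin{equation}\label{L}
\Big|L-\frac{2s^2W}{R_{E_0}(N)^2}\Big|<1 .
\end{equation}
Then $L\asymp N^2$ by Corollary \ref{hold}. Set
$$
N'=N+\tau L,\qquad E_\pm=E_0\pm\frac{2s\xi}L .
$$
On $[N,N')$, define $\tilde v$ by (\ref{segment}) with energies $\cE$, taking $c_{E_0}=4b/L$ and $c_E=-4/n$ for $E\ne E_0$. From $N'$ on, let $\tilde v$ hold $\tilde\cE$. For large $N$ we have $N'<2\tau L$, so that $4b/L\le8b\tau/n$ on $[N,N')$. This gives (i).

Let $E\in\cE\setminus\{E_0\}$. Lemma \ref{drift} applies to $F=E$ on both segments, with $\delta$ independent of $N$. Hence $R_E(n)\le C/n$ for $n\ge N$, and (ii) follows as before. It remains to bound the norms of the solutions at $E_\pm$.

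\textbf{Step 2}: Two identities. All solutions now refer to $\tilde v$. Let $u,\zeta,R,\theta$ belong to $E_0$. Fix a sign, and put $u_\pm=u_{E_\pm}$ and $\eta=E_\pm-E_0=O(N^{-2})$. Define
$$
z(n)=e^{ik}u_\pm(n)-u_\pm(n-1),\qquad q=z/\zeta=X+iY,
$$
with $X,Y$ real. Then $su_\pm=\im z$ and $z(n+1)=e^{ik}\big(z(n)+(\tilde v(n)-\eta)u_\pm(n)\big)$. Together with (\ref{prufer}), this shows that $\im(z\bar\zeta)$ changes by $\eta s\,u(n)u_\pm(n)$ between $n$ and $n+1$. Hence
\begin{equation}\label{wronsk}
Y(n)R(n)^2=\eta s\sum_{j<n}u(j)u_\pm(j).
\end{equation}
Moreover, $q(n+1)-q(n)=[\tilde v(u_\pm-qu)-\eta u_\pm]/(\zeta+\tilde vu)$ and $s(u_\pm-qu)=Y\bar\zeta$. Therefore
\begin{equation}\label{qeq}
q(n+1)-q(n)=\frac{\tilde vYe^{-2i\theta}+\frac{i\eta}2\big(q-\bar qe^{-2i\theta}\big)}{s+\tilde ve^{-i\theta}\sin\theta},
\end{equation}
where the right-hand side is evaluated at $n$.

\textbf{Step 3}: The range $n\le N$. We claim that
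\begin{equation}\label{inner}
q(N)\to1\pm i\xi,\qquad\sum_{n<N}u_\pm(n)^2\to W .
\end{equation}
Fix $n_0$, independent of $N$, from which $v$ holds $\cE$ and $|v|\le1/6$. Solutions depend analytically on the energy, so $q(n_0)=1+O(|\eta|)$ and $\sum_{n<n_0}|u_\pm-u|^2=O(\eta^2)$.

Let $Q(n)=1+\max_{n_0\le j\le n}|q(j)|$. On $[n_0,N]$ we have $R(n)\asymp1/n$, $|u|\le3R$ and $|u_\pm|\le3|q|R$. Thus (\ref{wronsk}), and then (\ref{qeq}), give
$$
|Y(n)|\le C|\eta|n^2Q(n),\qquad|q(n+1)-q(n)|\le C|\eta|nQ(n)\qquad(n_0\le n<N).
$$
It follows that $Q(N)\le C\exp(C|\eta|N^2)\le C$. Taking real parts in (\ref{qeq}) now yields
$$
X(n+1)-X(n)=-\frac{2Y(n)}{sn}\sum_{E\in\cE}s_E\big[\sin2(\theta_E+\theta)+\sin2(\theta_E-\theta)\big]+O(|\eta|).
$$
The only non-oscillating term is $\sin2(\theta_{E_0}-\theta)$, and it vanishes identically. The sequence $c(n)=Y(n)/n$ satisfies $|c(n)|\le C|\eta|n$ and $|c(n+1)-c(n)|\le C|\eta|$. Lemma \ref{osc}, with $\gamma(n)=C/n$, therefore gives
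$$
X(n)=1+O(|\eta|N)=1+O(1/N)\qquad(n_0\le n\le N).
$$
Since $u_\pm-u=(X-1)u+Y\re\zeta/s$, we obtain
$$
\sum_{n<N}|u_\pm(n)-u(n)|^2\le CN^{-2}+C\eta^2N^3=O(1/N).
$$
Now $\sum_{n<N}u^2\to W$, so $\sum_{n<N}u_\pm^2$ and $\sum_{n<N}uu_\pm$ also tend to $W$. Finally, (\ref{wronsk}) and (\ref{L}) give $Y(N)\to\pm\xi$. This proves (\ref{inner}).

\textbf{Step 4}: The range $N\le n\le N'$. Here $\tilde v$, $\eta$ and $1/L$ are all $O(1/n)$. Regard $\mathbb C$ as a real vector space and define the linear map
$$
Aq=\pm i\xi q-2ib\im q .
$$
Since $e^{-2i\theta}\sin2\theta=(1-e^{-4i\theta})/(2i)$, equation (\ref{qeq}) reads
$$
q(n+1)=\big(1+A/L+D(n)\big)q(n).
$$
Up to an error $O(n^{-2})$ from the denominator, the real-linear map $D(n)$ is a sum of a fixed number of terms $q\mapsto c(n)e^{i\phi(n)}\im q$ and $q\mapsto c(n)e^{i\phi(n)}\bar q$. Each $c$ is a fixed multiple of $1/n$ or $1/L$. Each $\phi$ is one of $-2\theta$, $-4\theta$, $2\theta_E-2\theta$ and $-2\theta_E-2\theta$, with $E\in\cE\setminus\{E_0\}$. By (\ref{nonres}) and Lemma \ref{osc}, both $D(n)$ and $S(n)=\sum_{n\le j<N'}D(j)$ have norm $O(1/n)$.

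Put $\hat q=(1+S)q$. Since $S(n+1)=S(n)-D(n)$,
$$
\hat q(n+1)=\big(1+A/L+O(n^{-2})\big)\hat q(n).
$$
The error terms have total norm $O(1/N)$, and $(1+\|A\|/L)^{\tau L}\le e^{\tau\|A\|}$. Hence, uniformly in $t=(n-N)/L\in[0,\tau]$,
$$
q(n)=e^{tA}q(N)+o(1)=(1\pm i\xi)e^{-\xi^2t}+o(1).
$$
In the last step we used (\ref{inner}) and $A(1\pm i\xi)=-\xi^2(1\pm i\xi)$, which holds because $2b=1+\xi^2$. Lemma \ref{drift} gives $R(n)=R(N)e^{bt}(1+o(1))$, also uniformly. Thus
\begin{equation}\label{profile}
z(n)=R(N)e^{i\theta(n)}\big(\psi(t)+o(1)\big),\qquad\psi(t)=(1\pm i\xi)e^{-(\xi^2-1)t/2}.
\end{equation}
We have $u_\pm^2=(|z|^2-\re z^2)/(2s^2)$ and $R(N)^2/(2s^2)=(W+o(1))/L$. By Lemma \ref{osc}, the sum of $\psi(t)^2e^{2i\theta(n)}$ over $[N,N')$ is $O(\log N)=o(L)$. Consequently,
\begin{equation}\label{middle}
\sum_{N\le n<N'}u_\pm(n)^2\to W\int_0^\tau|\psi(t)|^2dt\le W\,\frac{\xi^2+1}{\xi^2-1}<(1+\epsilon)W .
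\end{equation}

\textbf{Step 5}: The range $n\ge N'$. We have $(E_+-E_-)N'\ge4s\xi\tau\ge1$, so Corollary \ref{hold} applies to $\tilde\cE$ with $p=N'$ when $N$ is large. Since $k_{E_\pm}\to k$, we also have $R_{E_\pm}(N')=(1+o(1))|z(N')|$. By (\ref{tail}), (\ref{profile}) and (\ref{choice}),
$$
\limsup_{N\to\infty}\sum_{n\ge N'}u_\pm(n)^2\le2s^2WK_m\tau|\psi(\tau)|^2<\epsilon W .
$$
Adding (\ref{inner}) and (\ref{middle}) gives $\|u_\pm\|^2<2(1+\epsilon)W$ for large $N$, and (iv) follows.
\end{proof}

\section{Singular Continuous Spectra of Schr\"odinger Operators}\label{sec:sc}

\subsection{Encoding a binary matrix}

\begin{theorem}\label{encode}
Let $h$ be unbounded. There are potentials $v_a$ on $\N$, indexed by $a\in\fA$, which tend to zero and satisfy (\ref{env}), such that:
\begin{itemize}
\item[(i)] each value $v_a(n)$ depends on only finitely many entries of $a$;
\item[(ii)] if $a\in S_3$, then $\sigma_\scc(H_{v_a})\cap I\ne\emptyset$;
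\item[(iii)] if $a\notin S_3$, then $\sigma_\scc(H_{v_a})=\emptyset$.
\end{itemize}
\end{theorem}

\begin{proof}
\textbf{Step 1}: The construction. Let $I_j=[\frac12+8^{-j}/2,\frac12+8^{-j}]$. These intervals are disjoint, lie in $\operatorname{int}I$ and accumulate only at $1/2$. Start with $v_0=0$, which holds the empty set. Each held energy will lie in the interior of a closed interval, its \emph{cell}, and the cells of the energies held at any one time will be disjoint.

Run through the pairs $(i,j)\in\N\times\N$ in order of increasing $i+j$, with ties broken by $j$. At the pair $(i,j)$, do the following.
\begin{itemize}
\item If $i=1$, insert the midpoint of $I_j$. Its cell is $I_j$, which has generation $0$.
\item Then, if $a_{i,j}=1$, list the energies now held in $I_j$ and split each of them in turn. When an energy with cell $J$ is split, take $N$ so large that $E_\pm\in\operatorname{int}J$. Give $E_\pm$ disjoint cells of the next generation, contained in $J$ and of length at most $|J|/3$.
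\end{itemize}
Number these applications of Proposition \ref{split} by $\ell=1,2,\dots$. There are infinitely many, because every column has an insertion. In the $\ell$th we take $\epsilon=2^{-\ell-1}$, which determines $M_\ell$. We then take $N_\ell>N_{\ell-1}$ large enough for the proposition, beyond the point from which $v_{\ell-1}$ holds its energies, and such that
\begin{equation}\label{late}
h(N_\ell)>2M_\ell,\qquad N_\ell>2^\ell M_\ell^2 .
\end{equation}
Call the resulting potential $v_\ell$, and define $v_a=v_\ell$ on $[1,N_{\ell+1})$ for each $\ell$.

The potential $v_a$ vanishes before $N_1$. On $[N_\ell,N_{\ell+1})$ it satisfies $|v_a(n)|\le M_\ell/n$, which is at most both $h(n)/(1+n)$ and $2^{-\ell}$. Also $|v_\ell|\le2^{-\ell}$ on $[N_\ell,\infty)$. Hence $v_\ell\to v_a$ uniformly, and $\mu_{v_\ell}\to\mu_{v_a}$ weakly. The value $v_a(n)$ is fixed after $n$ operations, and these are complete once the pair $(1,n)$ has been treated. This proves (i).

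\textbf{Step 2}: Proof of (ii). Suppose that column $j$ contains infinitely many ones. For every $g$, the interval $I_j$ then contains $2^g$ disjoint cells of generation $g$, each of length at most $3^{-g}$. They define a Cantor set $\mathcal C$ of Lebesgue measure zero. Let $\beta$ be the probability measure on $\mathcal C$ that gives each of these cells mass $2^{-g}$. It is singular continuous.

Let $w>0$ be the mass of the midpoint of $I_j$ just after its insertion, and let $J\subset I_j$ be a cell of generation $g$. By parts (ii) and (iv) of Proposition \ref{split}, at all times after $J$ is created the energies held in $J$ have total mass at least
$$
2^{-g}w\prod_{\ell\ge1}(1-2^{-\ell-1})\ge2^{-g-1}w .
$$
Since $J$ is closed, weak convergence gives $\mu_{v_a}(J)\ge\frac w2\beta(J)$. Summing over the cells of generation $g'$ inside $J$ and letting $g'\to\infty$, we get $\mu_{v_a}(J\cap\mathcal C)\ge\frac w2\beta(J)$. Every relatively open subset of $\mathcal C$ is a countable disjoint union of sets $J\cap\mathcal C$. By outer regularity, $\mu_{v_a}\ge\frac w2\beta$. Hence $\mathcal C\subset\sigma_\scc(H_{v_a})$.

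\textbf{Step 3}: Proof of (iii). Suppose that every column contains finitely many ones. Then only finitely many energies are ever used in each $I_j$. Together with $1/2$, the energies used form a countable compact set $\mathcal S$.

Let $F\in(0,4)\setminus(\mathcal S\cup(4-\mathcal S))$. The numbers $|\sin(k_F\pm k_E)|$, $E\in\mathcal S$, are bounded away from zero. Take any non-zero real solution at energy $F$. By Lemma \ref{drift} and (\ref{late}), for all large $\ell$,
\begin{equation}\label{bounded}
\sup_{N_\ell\le n\le N_{\ell+1}}\Big|\log\frac{R(n)}{R(N_\ell)}\Big|\le C_F\frac{M_\ell^2}{N_\ell}\le C_F2^{-\ell}.
\end{equation}
So $\log R$ is bounded, and $\sum_{j\le n}u(j)^2\asymp n$ for large $n$. No solution at $F$ is therefore subordinate, and the singular part of $\mu_{v_a}$ in $(0,4)$ is carried by a countable set. Since $v_a\to0$, the spectrum outside $(0,4)$ is also countable. This proves (iii).
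\end{proof}

\subsection{Proof for lattices}

\begin{proof}[Proof of Theorem \ref{main1} for general algorithms on $\N$ and $\Z$, and of Corollary \ref{main2}]
After an enumeration of the lattice, each class in question lies in some $\Omega_{f,\alpha}$. The upper bounds therefore follow from \cite[Theorem 5.1]{Col}.

The operators $H_{v_a}$ lie in $\Omega^h_\N$. Being tridiagonal, they also lie in every $\Omega_{f,\alpha}$, and they form a finitely determined family for both $\Lambda_1$ and $\Lambda_2$. If two limits sufficed, Lemma \ref{borel}(ii) with $K=I$ and $U=\R$ would give $S_3\in\bP_3$, which is false.

On $\Z$, let $H_a^\Z$ have the potential $v_a(|n|)$, with value $0$ at the origin. Its odd part is $H_{v_a}$. Its even part is a half-line Jacobi matrix with the same recurrence for $n\ge2$, so Step 3 above applies to it as well. Thus $H_a^\Z$ has properties (i)--(iii), and we conclude in the same way.

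On $\Z^d$, add to $H^\Z_a$, acting in the first variable, a copy of $-\Delta-(\epsilon/d)\delta_0$ in each other variable. With $h(t)=(\epsilon/d)\sqrt{1+t}$, the total potential is bounded by $\epsilon$. The operator $-\Delta-(\epsilon/d)\delta_0$ on $l^2(\Z)$ has one eigenvalue $\lambda$ and is otherwise absolutely continuous. Spectral measures of product vectors are convolutions, and a convolution with an absolutely continuous factor is absolutely continuous. The singular continuous spectrum of the sum is therefore $\sigma_\scc(H_a^\Z)+(d-1)\lambda$. Apply Lemma \ref{borel}(ii) with $K=I+(d-1)\lambda$.
\end{proof}

\subsection{Proof for $\R^d$}\label{sec:cont}

\begin{proof}[Proof of Theorem \ref{main1} for general algorithms on $\R^d$]
Derivative bounds give variation bounds, so the upper bound follows from \cite[Theorem 1.2]{CC}. For the lower bound we carry out the construction of Theorem \ref{encode} in the variable $r=|x|$.

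\textbf{Step 1}: Reduction to a half-line. Fix a smooth $\chi:\R\to[0,1]$, with uniformly computable derivatives, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. We use the potential
$$
V(x)=v(r)-\chi(r-r_0)\frac{(d-1)(d-3)}{4r^2}.
$$
The integer $r_0\geq1$ is so large that the second term satisfies (\ref{env}) with $h/2$. We construct $v$ with $h/2$ in place of $h$, and with $N_1>r_0+2$.

Let $f_E$ be a non-zero real smooth radial solution of $(-\Delta+V)f=Ef$. Let $\varphi$ be the indicator of a small fixed ball about the origin, on which $V=0$ and no $f_E$ with $E\in I$ vanishes. Normalise by $\langle f_E,\varphi\rangle=1$. Then $f_E$ is analytic in $E$, and $u_E=|S^{d-1}|^{1/2}r^{(d-1)/2}f_E$ solves $-u''+vu=Eu$ for $r\ge r_0+1$. Let $\mu_v$ now be the spectral measure of $\varphi$. As before, $\mu_v(\{E\})=\|u_E\|^{-2}$ for $E\in I$.

\textbf{Step 2}: The estimates. For $E>0$ put $k_E=s_E=\sqrt E$ and $\zeta=u'+iku=Re^{i\theta}$. For $r\ge r_0+1$, the relations (\ref{prufer}) and (\ref{incr}) become
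$$
u=\frac{\im\zeta}s,\qquad\zeta'=ik\zeta+vu,\qquad(\log R)'=\frac v{2s}\sin2\theta,\qquad\theta'=k-\frac vs\sin^2\theta .
$$
Integration by parts gives Lemma \ref{osc} with integrals in place of sums and $|\omega|$ in place of $|e^{i\omega}-1|$. Accordingly, (\ref{nonres}), Lemma \ref{drift} and Corollary \ref{hold} hold with $|k\pm k'|$ in place of $|\sin(k\pm k')|$. Formula (\ref{segment}) defines $v$ through a smooth, globally Lipschitz system of differential equations for the angles $\theta_E$.

In Proposition \ref{split}, take $z=u_\pm'+iku_\pm$, so that $z'=ikz+(\tilde v-\eta)u_\pm$. Green's identity on a ball and the computation leading to (\ref{qeq}) give
$$
YR^2=\eta s\int_0^ruu_\pm,\qquad sq'=\tilde vYe^{-2i\theta}+\tfrac{i\eta}2\big(q-\bar qe^{-2i\theta}\big).
$$
These are (\ref{wronsk}) and (\ref{qeq}) without the correction in the denominator. Steps 3--5 of that proof used only these identities, the estimates just listed, and analytic dependence on $E$ up to a fixed point $n_0$. They therefore apply with derivatives in place of differences.

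To make $v$ smooth, we spread each change of amplitudes at a point $p\in\{N,N'\}$ over $[p,p+1]$, using the amplitudes
$$
(1-\chi(r-p))\,c_E^{\rm old}(r)+\chi(r-p)\,c_E^{\rm new}(r).
$$
An absent energy has amplitude zero, and the new segment starts at $p+1$. On $[p,p+1]$ we still have $|v|\le M/r$. Across this interval, $\log R$ changes by $O(M/p)$ at any fixed energy, uniformly on $I$. In the splitting argument $q$ changes by $O(1/N)$, and the interval contributes $O(N^{-2})$ to the squared norms. None of the limits in Proposition \ref{split} is affected, and (\ref{bounded}) remains valid.

\textbf{Step 3}: Conclusion. We obtain smooth radial potentials $V_a$ that tend to zero and satisfy (\ref{env}). The restriction of $V_a$ to any ball depends on finitely many entries of $a$. If $a\in S_3$, Step 2 of the proof of Theorem \ref{encode} gives singular continuous spectrum in $I$.

Let $a\notin S_3$, and decompose the operator into spherical harmonics (into even and odd parts if $d=1$). Each summand is a half-line operator whose potential is $v+c/r^2$ for large $r$, with $c$ constant. The extra term adds $O(r^{-2})$ to $(\log R)'$ and to $\theta'$, which only changes the constant in Lemma \ref{drift}. Hence (\ref{bounded}) holds for every $F\in(0,\infty)\setminus\mathcal S$. The negative spectrum is discrete, so no summand has singular continuous spectrum. Lemma \ref{borel}(ii) completes the proof.
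\end{proof}

\subsection{Proof for potentials given by programs}

\begin{proof}[Proof of the last assertion of Theorem \ref{main1}]
Let $h$ be computable. We first check, by induction on $\ell$, that the construction is effective in $a$. Suppose that $v_{\ell-1}$ and its held energies are computable. Then so are the $\zeta_E$ and $\sin2\theta_E=\im(\zeta_E^2)/|\zeta_E|^2$. The masses $\|u_E\|^{-2}$ of the held energies are computable, because (\ref{tail}) bounds the tail of the norm by a computable quantity that tends to zero.

The numbers $\xi$, $\tau$ and $M_\ell$ are found from (\ref{choice}). For each $N$ we can compute an $L$ satisfying (\ref{L}), and hence the candidate for $v_\ell$. The requirements on $N_\ell$ are inequalities between integers, the conditions $E_\pm\in\operatorname{int}J$, (\ref{late}), and the mass inequalities in Proposition \ref{split}. These amount to finitely many strict inequalities between computable numbers, and they hold for all large $N$. Testing all $N$ in parallel therefore finds an admissible one. Cells can be chosen with rational endpoints.

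On $\R^d$, the differential equations in \S\ref{sec:cont} have computable coefficients and Lipschitz constants, and $f_E$ is given by a power series near the origin. Differentiating the equations computes all derivatives of $V_a$, and hence their maximum moduli on balls.

Now let $S\subset\N$ be in the arithmetical class $\Sigma^0_3$ but not in $\Pi_3^0$. There is a uniformly computable sequence $a^{(e)}\in\fA$ such that $e\in S$ if and only if $a^{(e)}\in S_3$ \cite[Ch.~14]{Rog}. From $e$ we can compute a program $\pi_e$ for the corresponding potential. Suppose that a two-limit tower of Turing machines computes $\sigma_\scc$ from such programs. With $\Phi$ as in (\ref{Phi}) and $K=I$,
$$
e\notin S\iff\exists n\ \forall n_2\ge n\ \forall m\ \exists n_1\ge m:\ \Phi\big(\Gamma_{n_2,n_1}(\pi_e)\big)>\tfrac12 .
$$
This puts $S$ in $\Pi^0_3$, a contradiction.
\end{proof}

\section{Operators without Column Decay}\label{sec:general}

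\subsection{Proof of inclusion in Theorem \ref{main3}}

\begin{proof}
Let $\mathcal G=\{\phi_1,\phi_2,\dots\}$ be the set of continuous, compactly supported, piecewise affine functions $\R\to[0,1]$ with rational knots and values.

\textbf{Step 1}: Projections. The matrices $T_n=P_nTP_n$ converge to $T$ on a core. Hence $\phi(T_n)P_nx\to\phi(T)x$ for every bounded continuous $\phi$ \cite[Theorems VIII.20 and VIII.25]{RS}. For the explicit piecewise polynomial functions used below, $\phi(T_n)P_nx$ can be computed to accuracy $1/n$ by polynomial approximation. Thus $\phi(T)x$ and $\int\phi\,d\mu_x^T$ can be computed in one limit. From the endpoints of $U$ we can compute $g_m\in\mathcal G$ increasing pointwise to the indicator of $U$. Since $g_m(T)x\to E^T_Ux$, two limits suffice in (i).

\textbf{Step 2}: Decompositions. Fix $\psi\in\mathcal G$ equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For a finite positive measure $\nu$ of compact support, put
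\begin{align*}
A_{m,l}(\nu)&=\min_{i\le l}\Big\{m\int\phi_i\,dt+\int(1-\phi_i)\,d\nu\Big\},\\
B_{m,l}(\nu)&=\max_{t_1,\dots,t_m\in2^{-l}\Z}\int\max_{i\le m}\psi\big(2^l(t-t_i)\big)\,d\nu(t).
\end{align*}
Let $\rho$ be the density of $\nu_\ac$. We claim that
\begin{equation}\label{AB}
\lim_lA_{m,l}=\inf_lA_{m,l}=\int\min\{\rho,m\}\,dt=:A_m,\qquad
\lim_lB_{m,l}=\inf_lB_{m,l}=\max_{\#F\le m}\nu(F)=:B_m .
\end{equation}
We have $A_{m,l}\ge A_m$ because $m\phi+(1-\phi)\rho\ge\min\{\rho,m\}$. The value $A_m$ is attained by the indicator of the union of $\{\rho>m\}$ and a Lebesgue null set carrying the singular part of $\nu$. This indicator can be approximated by elements of $\mathcal G$ in $L^1(dt+d\nu)$. Clearly $B_{m,l}\ge B_m$. Along any subsequence on which maximising points $t_1,\dots,t_m$ converge, $\limsup B_{m,l}$ is at most the mass of the set of their limits. This proves (\ref{AB}).

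Let $\mu=\mu^T_x$ and $g\in\mathcal G$. Each of $A_{m,l}(g\mu)$ and $B_{m,l}(g\mu)$ is a minimum or maximum over a known finite set of integrals. By Step 1, it can be computed in one limit. As $m\to\infty$, monotone convergence gives
$$
A_m(g_m\mu)\to\mu_\ac(U),\qquad B_m(g_m\mu)\to\mu_\pp(U),\qquad\int g_m\,d\mu\to\mu(U).
$$
So three limits suffice in (ii), the case $\cI=\scc$ following by subtraction.

\textbf{Step 3}: Sets. Now take $\mu=\sum_j2^{-j}\mu^T_{e_j}$. Then $\sigma_\cI(T)=\operatorname{supp}\mu_\cI$, and integrals against $\mu$ can again be computed in one limit. Let $\mathcal J$ be the family of open intervals $((i-1)2^{-l},(i+1)2^{-l})$ with $i\in\Z$ and $l\ge0$. For $J\in\mathcal J$, let $\nu=g\mu$, where $g\in\mathcal G$ is the tent function that is positive exactly on $J$. By (\ref{AB}),
\begin{align*}
\sigma_\ac(T)\cap J\ne\emptyset&\iff\exists m,p\ \forall l:\ A_{m,l}(\nu)\ge1/p,\\
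\sigma_\pp(T)\cap J\ne\emptyset&\iff\exists m,p\ \forall l:\ B_{m,l}(\nu)\ge1/p,\\
\sigma_\scc(T)\cap J\ne\emptyset&\iff\exists p\ \forall m\ \exists l:\ \nu(\R)-A_{m,l}(\nu)-B_{m,l}(\nu)>1/p .
\end{align*}
If $y=\lim y_n$, then $y>c$ means $\exists j\,\forall n\ge j:y_n\ge c+1/j$, and $y\ge c$ means $\forall j\,\exists n\ge j:y_n>c-1/j$. After merging adjacent quantifiers of the same kind, each statement above takes the form
$$
\exists m_k\ \forall m_{k-1}\cdots\ m_1:\ \mathsf D(T,J,m_k,\dots,m_1),
$$
with $k$ alternating quantifiers and $\mathsf D$ decided by an arithmetic algorithm. Here $k=3$ for $\ac$ and $\pp$, and $k=4$ for $\scc$.

Define $\Gamma_{n_k,\dots,n_1}(T)$ as follows. Restrict each quantifier to $m_i\le n_i$. Among the first $n_k$ intervals of $\mathcal J$, list those that satisfy the restricted statement. Output the midpoints of the listed intervals that are minimal in the list under inclusion. As $n_1,\dots,n_{k-1}$ tend to infinity in turn, the list is eventually constant at each stage. The resulting finite lists increase with $n_k$, and their union consists of exactly the intervals that meet $F=\sigma_\cI(T)$.

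If $F=\emptyset$, the outputs are empty. Otherwise, each point of $F$ lies in arbitrarily short intervals of $\mathcal J$, and each of these contains an output point once it is listed. Conversely, only finitely many intervals of length at least $\epsilon$ meet a given bounded set. Each of them that meets $F$ contains a shorter one that meets $F$, and so eventually ceases to be minimal. The output points in the bounded set are then within $\epsilon$ of $F$. Hence the outputs converge to $F$, which gives the upper bounds in (iii) and (iv).
\end{proof}

\subsection{Proof of exclusion in Theorem \ref{main3}}

Call a family of potentials $w_a:\N\to\{0,1\}$, $a\in\fA$, \emph{open} if $\{a:w_a(m)=1\}$ is open for each $m$. Such a family need not be finitely determined. The next lemma shows that it becomes so after taking a square root.

\begin{lemma}\label{forest}
For every open family $(w_a)$ there is a family $(T_a)$ of adjacency matrices of forests of maximal degree at most three, finitely determined for $\Lambda_1$, such that
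$$
T_a\cong\sqrt{H_{w_a}}\oplus\big(-\sqrt{H_{w_a}}\big)\oplus0 .
$$
Moreover, $\mu^{T_a}_{e_1}$ is symmetric, and its image under $t\mapsto t^2$ is $\mu_{w_a}$.
\end{lemma}

\begin{proof}
Write $\{a:w_a(m)=1\}$ as a disjoint union of clopen sets $C_{m,t}$, $t\in\N$, some of which may be empty. Take vertices $x_m,y_m,p_{m,t}$, enumerated independently of $a$ with $x_1$ first. Join $x_m$ to $y_m$ and to $y_{m+1}$. Join $x_m$ to $p_{m,t}$ if and only if $a\in C_{m,t}$. This is a forest of maximal degree at most three, and each entry of its adjacency matrix $T_a$ depends on finitely many entries of $a$.

Separating the $x_m$ from the other vertices gives $T_a=\left(\begin{smallmatrix}0&D\\D^*&0\end{smallmatrix}\right)$. The matrix $DD^*$ is tridiagonal, with diagonal entries $2+w_a(m)$ and off-diagonal entries $1$. Conjugation by $(-1)^m$ turns it into $H_{w_a}$, which is non-negative and injective. Both claims follow from the polar decomposition of $D^*$.
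\end{proof}

\begin{lemma}\label{limsup}
For every $P\in\bP_3$ there are closed sets $F_i\subset\fA$ such that $a\in P$ if and only if $Z(a)=\{i:a\in F_i\}$ is infinite.
\end{lemma}

\begin{proof}
Write $P=\bigcap_lG_l$ with decreasing $F_\sigma$ sets $G_l$. Open subsets of $\fA$ are countable disjoint unions of clopen sets, so each $G_l$ is a countable disjoint union of closed sets. List all these pieces, for all $l$, as $F_1,F_2,\dots$. The size of $Z(a)$ is then the number of $l$ with $a\in G_l$.
\end{proof}

We also use the following case of a theorem of Krutikov and Remling \cite{KR}, in the form quoted in \cite[Theorem 3.4]{Col}. If $v=-\sum_{i\in Z}\delta_{i!}$ with $Z\subset\N$, then $[0,4]\subset\sigma(H_v)$. On $(0,4)$, the operator $H_v$ is purely absolutely continuous if $Z$ is finite, and purely singular continuous if $Z$ is infinite.

\begin{proof}[Proof of exclusion in Theorem \ref{main3}]
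In each step we specify an open family, let $T_a$ be given by Lemma \ref{forest}, and take $x=e_1$. Fix $P\in\bP_3\setminus\bS_3$, with $Z(a)$ as in Lemma \ref{limsup}.

\textbf{Step 1}: The sets $\sigma_\ac$ and $\sigma_\scc$. Let $w_a=1-\sum_{i\in Z(a)}\delta_{i!}$. This family is open because the $F_i$ are closed. The interval $U=(1,\sqrt5)$ lies in $\sigma(T_a)$. On it, $T_a$ is purely singular continuous if $a\in P$, and purely absolutely continuous otherwise. By Lemma \ref{borel}(ii) with $K=\{2\}$, two limits do not suffice for $\sigma_\ac$.

Next take $S\in\bS_4\setminus\bP_4$, and write $S=\bigcup_jP^{(j)}$ with $P^{(j)}\in\bP_3$. Apply the same construction to each $P^{(j)}$, and take the disjoint union of the forests with a fixed enumeration of the vertices. This family is finitely determined. Its singular continuous spectrum contains $U$ if $a\in S$, and misses $U$ otherwise. By Lemma \ref{borel}(ii), three limits do not suffice for $\sigma_\scc$.

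\textbf{Step 2}: The set $\sigma_\pp$. Choose a finitely supported unit vector $\phi$ with $\|(H_0-\frac12)\phi\|<\frac14$, and choose $m_1$ beyond its support. Then $\sigma(H_w)$ meets $[\frac14,\frac34]$ whenever $w$ vanishes on $[1,m_1)$. Put $m_{i+1}=m_i+16^{m_i}$. Let $w_a=0$ on $[1,m_1)$ and on the blocks $[m_i,m_{i+1})$ with $i\in Z(a)$, and let $w_a=1$ elsewhere. This family is open.

If $a\notin P$, then $w_a=1$ eventually, so the spectrum of $H_{w_a}$ below $1$ is discrete. In particular, there is an eigenvalue in $[\frac14,\frac34]$. If $a\in P$, there is no eigenvalue $E\in(0,1)$, by the argument of Simon and Stolz \cite{SS}. Indeed, the one-step transfer matrices have determinant $1$ and norm at most $4$, so $R_E(m_i)\ge c\,4^{-m_i}$ with $c=c(E)>0$. Since $R_E$ is constant on each block with $i\in Z(a)$, every such block contributes at least $c^2$ to $\sum_nR_E(n)^2$. Hence $u_E\notin l^2$. By Lemma \ref{borel}(ii) with $K=[1/2,\sqrt3/2]$ and $U=(0,1)$, two limits do not suffice for $\sigma_\pp$.

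\textbf{Step 3}: Decompositions. Use the first family and the interval $U$ of Step 1 for $\cI=\ac,\scc$, and those of Step 2 for $\cI=\pp$. In each case $\mu_x^{T_a}(U)>0$, and the quotient $\mu^{T_a}_{x,\cI}(U)/\mu_x^{T_a}(U)$ is the indicator of $P$ or of its complement. The denominator is of Baire class $2$, by Lemma \ref{borel}(i) and the upper bound in part (i) of the theorem. If two limits sufficed for the numerator, the quotient would also be of Baire class $2$. This would give $P\in\bS_3$, a contradiction.

\textbf{Step 4}: Projections. Let $w^*$ be the indicator of $[m_1,\infty)$. As in Step 2, $H_{w^*}$ has an eigenvalue $\lambda\in[\frac14,\frac34]$. Take $G=\bigcap_mO_m\notin\bS_2$, with decreasing open sets $O_m$. Put $w_a(m)=w^*(m)$ if $a\in O_m$, and $w_a(m)=0$ otherwise.

If $a\in G$, then $w_a=w^*$. If $a\notin G$, then $w_a$ is finitely supported, so $H_{w_a}$ has no eigenvalue in $(0,4)$. For $U=\R\setminus\{\sqrt\lambda\}$, the number $\langle E_U^{T_a}x,x\rangle$ therefore equals $1$ off $G$, and a smaller constant on $G$. This function of $a$ is not of Baire class $1$. By Lemma \ref{borel}(i), one limit does not suffice for $E_U^Tx$.
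\end{proof}

\end{document}
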